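\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Approximation without critical points and flows with small orbits]{A characterization of smooth approximation without critical points in Banach spaces, and flows with small orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

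\keywords{Banach space, Morse--Sard theorem, approximation, critical point, local diffeomorphism}
\subjclass[2020]{46T20, 46B20, 58B10, 41A65}

\begin{abstract}
Let $E$ and $F\neq\{0\}$ be Banach spaces. We prove that continuous mappings from $E$ to $F$ can be finely approximated by $C^k$ mappings with everywhere surjective derivative if and only if $E$ is infinite-dimensional, $E$ has $C^k$ partitions of unity, and $F$ is a quotient of $E$. For $F=E$ the approximations can be taken to be local diffeomorphisms. For finite-dimensional targets we also obtain a relative version on Banach manifolds. The main tool is the construction, on every infinite-dimensional Banach space, of a $C^\infty$ flow with a global time function whose orbits have arbitrarily small diameter.
\end{abstract}

\maketitle

\section{Introduction and main results}

The following two theorems are the main results of this paper. All Banach spaces are real, and $k\in\N\cup\{\infty\}$, where $\N=\{1,2,\dots\}$.

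\begin{thm}\label{A}
Let $E$ and $F\neq\{0\}$ be Banach spaces. The following are equivalent.
\begin{enumerate}
\item Given continuous $f:E\to F$ and $\varepsilon:E\to(0,\infty)$, there is a $C^k$ mapping $g:E\to F$ such that, for all $x\in E$, $\|f(x)-g(x)\|\le\varepsilon(x)$ and $Dg(x)$ is surjective.
\item $E$ is infinite-dimensional, $E$ has $C^k$ partitions of unity, and $F$ is isomorphic to a quotient of $E$.
\end{enumerate}
If these conditions hold, then $(1)$ also holds for mappings defined on any open subset of $E$.
\end{thm}

\begin{thm}\label{B}
Let $E$ be an infinite-dimensional Banach space with $C^k$ partitions of unity, and let $U\subset E$ be open. Given continuous $f:U\to E$ and $\varepsilon:U\to(0,\infty)$, there is a local $C^k$ diffeomorphism $g:U\to E$ such that, for all $x\in U$, $\|f(x)-g(x)\|\le\varepsilon(x)$ and $Dg(x)-I$ has finite rank.
\end{thm}

A Banach space has $C^k$ partitions of unity if and only if every continuous real function on it is a uniform limit of $C^k$ functions \cite[Theorem VIII.3.2]{DGZ}. We use the hypothesis only in this form. It holds for every separable, or more generally weakly compactly generated, space with a $C^k$ bump function; see \cite[Section VIII.3]{DGZ}. In particular, for $k=1$ it holds for all reflexive spaces and all spaces with separable dual.

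These results belong to the study of the Morse--Sard theorem in infinite dimensions. A point $x$ is \emph{critical} for $g$ if $Dg(x)$ is not surjective. Smale \cite{Smale} extended the Morse--Sard theorem to Fredholm mappings, but Kupka \cite{Kupka} found a $C^\infty$ function on $\ell_2$ whose critical values fill an interval. Eells and McAlpin \cite{EM} then showed that continuous functions on $\ell_2$ can at least be approximated by smooth functions with few critical values.

Approximations with no critical points at all were first obtained by Azagra and Cepedello Boiso \cite{AC}, for mappings from separable Hilbert manifolds to $\R^d$. For real functions on separable spaces, H\'ajek and Johanis \cite{HJ} treated spaces which contain $c_0$ and have a $C^k$ bump. Azagra and Jim\'enez-Sevilla \cite{AJ} treated separable spaces with a $C^k$ locally uniformly rotund (LUR) norm, and so characterized the separable case for $F=\R$ and $k=1$.

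Infinite-dimensional targets were reached by Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG}, whose paper is the starting point of this one. They proved statement (1) of Theorem \ref{A} when $E$ is $c_0$, $\ell_p$ or $L^p$, $1<p<\infty$, $F$ is a quotient of $E$, and $k$ is the order of smoothness of $E$.\footnote{For odd integers $p$ this order is $p-1$, as in \cite{AJ}, rather than the value $p$ printed in the November 2018 version of \cite{ADG}.} Their more general theorems assume additional linear structure, such as reflexivity together with $E\cong E\oplus E$, or a suitable Schauder basis. The strongest later results known to us are those of Azagra, Garc\'ia-Bravo and Jim\'enez-Sevilla \cite{AGJ} on nonseparable spaces. They cover $c_0(\Gamma)$ and $\ell_p(\Gamma)$ with all their quotients, and further classes of pairs. For example, they allow $F=\R^d$ when $E$ has $C^k$ partitions of unity and an infinite-dimensional separable complemented subspace with a $C^k$ LUR norm.

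Theorem \ref{A} removes every hypothesis on norms, bases, decompositions and density character. What remains is necessary. Theorem \ref{B} appears to be new even for $E=\ell_2$. Indeed, an example in \cite{ADG} asserts that it fails there, and in Remark \ref{error} we locate the gap in that example.

The method of \cite{ADG} is to make the critical set small and then remove it by a diffeomorphism. In our proof of Theorem \ref{B} no critical points are ever created. The steps are as follows.
\begin{itemize}
\item Step 1: We approximate $f(x)-x$ by $\sum_s\psi_s(x)y_s$, where $\{\psi_s\}$ is a Lipschitz partition of unity whose overlapping members are linearly ordered.
\item Step 2: We construct an open embedding $G$ close to the identity, and smooth functions $\lambda_s$ close to $\psi_s$, such that the derivative of $\lambda_s\circ G^{-1}$ vanishes on $y_s$ and on all the preceding vectors $y_t$.
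\item Step 3: We put $g=G+\sum_s\lambda_sy_s$. Then $Dg(x)=(I+K)DG(x)$, where $K$ is nilpotent.
\end{itemize}
Step 2 depends on the following result, which needs no smoothness assumption on the space.

\begin{thm}\label{C}
Let $E$ be an infinite-dimensional Banach space and let $\delta>0$. There are a $C^\infty$ flow $(\alpha_u)_{u\in\R}$ on $E$ and a $C^\infty$ function $\sigma:E\to\R$ such that
$$
\sigma(\alpha_u(x))=\sigma(x)+u\quad\text{and}\quad\|\alpha_u(x)-x\|\le\delta\qquad\text{for all }x\in E,\ u\in\R.
$$
\end{thm}

Thus a displacement of size $\delta$ is enough to give $\sigma$ any value we like. We use this freedom to record the number $\psi_s(x)$ in the point $G(x)$.

The same device gives a relative theorem for finite-dimensional targets. Manifolds are Hausdorff and have no boundary.

\begin{thm}\label{D}
Let $M$ be a paracompact $C^k$ manifold modeled on an infinite-dimensional Banach space with $C^k$ partitions of unity. Let $N$ be a finite-dimensional $C^k$ manifold with a compatible metric $\rho$. Suppose that $f:M\to N$ is continuous, and that it is $C^k$ and has no critical points on a neighborhood of a closed, possibly empty, set $A$. Then for every continuous $\varepsilon:M\to(0,\infty)$ there is a $C^k$ mapping $g:M\to N$ without critical points such that $g=f$ on $A$ and $\rho(f(x),g(x))\le\varepsilon(x)$ for all $x\in M$.
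\end{thm}

For separable Hilbert manifolds, $N=\R^d$ and $A=\emptyset$, this is the theorem of \cite{AC}. Garc\'ia-Bravo \cite{GB} proved the relative statement for $C^1$ mappings into $\R^d$ from $c_0$, $\ell_p$ and certain other spaces with unconditional bases. On $c_0$ he also approximates the derivative, which we do not attempt.

Several ingredients have precedents. Sending a path to infinity through infinitely many coordinates goes back to Bessaga \cite{Be}. Successive rotations of coordinate planes are a standard tool in infinite-dimensional topology; see \cite{AS}. Choosing new directions in the kernels of finitely many earlier functionals is part of the method of \cite{ADG}. Compressing the domain before modifying a mapping is in the spirit of Gromov's $h$-principle for open manifolds \cite{Gr}.

Theorem \ref{C} is proved in Section 2, and Step 2 is carried out in Section 3. Sections 4 and 5 contain the proofs of the approximation theorems, and Section 6 discusses consequences and limitations.

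\section{Flows with small orbits}

In this section $E$ is an arbitrary infinite-dimensional Banach space.

\subsection{Coordinates which tend to zero}

We call a biorthogonal sequence $(e_n,e_n^*)_{n\in\N}$ in $E\times E^*$ a \emph{null system} if $\sup_n\|e_n\|<\infty$ and $e_n^*(x)\to0$ for every $x\in E$. No completeness is required. By uniform boundedness, $\sup_n\|e_n^*\|<\infty$.

\begin{lemma}\label{null}
The space $E$ has a null system $(e_n,e_n^*)$. Moreover, given an infinite set $J\subset\N$ and a finite-dimensional subspace $Y\subset E$, there is a null system whose vectors belong to $\{e_i:i\in J\}$ and whose functionals belong to $\spn\{e_i^*:i\in J\}$ and vanish on $Y$.
\end{lemma}

\begin{proof}
By the Josefson--Nissenzweig theorem \cite{Jo,Ni}, there is a weak$^*$ null sequence $(u_m^*)$ of norm-one functionals. We first check that
\begin{equation}\label{half}
\liminf_m\|u_m^*|_Z\|\ge1/2
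\end{equation}
for every closed subspace $Z$ of finite codimension. Choose $v_m^*\in Z^\perp$ with $\|u_m^*-v_m^*\|=\|u_m^*|_Z\|$. Pass to a subsequence along which these norms tend to their lower limit $d$ and $v_m^*$ converges in norm to some $v^*$. Weak$^*$ lower semicontinuity gives $\|v^*\|\le d$. Hence $1\le d+\|v^*\|\le2d$.

Suppose that $e_i,e_i^*$ have been chosen for $i<n$, and let $P=\sum_{i<n}e_i^*(\cdot)e_i$. Since $P$ has finite rank, $\|u_m^*\circ P\|\to0$. By \eqref{half} we can choose $m\ge n$ and $e_n\in\ker P$ with
$$
\|u_m^*\circ P\|\le2^{-n},\qquad\|e_n\|\le3,\qquad u_m^*(e_n)=1.
$$
Put $e_n^*=u_m^*\circ(I-P)$. This induction produces a null system.

For the second assertion, split $J$ into consecutive blocks $J_1,J_2,\dots$, each with $1+\dim Y$ elements. For each $m$ some nontrivial combination $\sum_{i\in J_m}a_ie_i^*$ vanishes on $Y$. Normalize it so that $\max_{i\in J_m}|a_i|=1=a_{i_m}$ for some $i_m\in J_m$, and pair it with the vector $e_{i_m}$.
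\end{proof}

\subsection{A family of twists of the plane}

\begin{lemma}\label{plane}
Let $c>0$, $0<\tau<1$ and $c'>c+\tau c$. There are diffeomorphisms $h_{\zeta,\theta}$ of $\R^2$, for $\zeta,\theta\in\R$, which together with their inverses are jointly $C^\infty$ in all variables, and which satisfy:
\begin{enumerate}
\item $h_{\zeta,\theta}$ is the identity outside $(-c',c')^2$, and $h_{\zeta,0}$ is the identity;
\item $h_{\zeta,1}(a,b)=(\zeta-\tau b,\,a)$ whenever $|a|,|b|,|\zeta|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow in succession the vector fields
$$
(-a,-b),\quad(-b,a),\quad(a,b),\quad(-a,0),\quad(1,0)
$$
for the times $\log2$, $\pi/2$, $\log2$, $\log(1/\tau)$, $\zeta$. The result is the affine mapping in (2). If $|a|,|b|,|\zeta|\le c$, the trajectory of $(a,b)$ stays in $Q=[-c-\tau c,c+\tau c]^2$. Multiply the five fields by a $C^\infty$ function which equals $1$ on $Q$ and has compact support in $(-c',c')^2$. Let $h_{\zeta,\theta}$ be the composition of the resulting flows, with all five times multiplied by $\theta$.
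\end{proof}

\subsection{Construction of the flow}

Theorem \ref{C} follows from Lemma \ref{null} and the next statement.

\begin{proposition}\label{flow}
Let $(e_n,e_n^*)$ be a null system in $E$ and let $\delta>0$. There are $(\alpha_u)$ and $\sigma$ as in Theorem \ref{C} which also satisfy:
\begin{enumerate}
\item locally in $(u,x)$, the mapping $\alpha_u(x)-x$ takes values in $\spn\{e_1,\dots,e_n\}$ for some $n$;
\item $\sigma(x+w)=\sigma(x)$ whenever $e_n^*(w)=0$ for all $n$.
\end{enumerate}
\end{proposition}

The idea is to use the $n$th coordinate as time at stage $n$, and then to hand this role to the next coordinate. The old value of the next coordinate is recorded, with small amplitude, in the $n$th one, and it is restored at the following stage. The restoration is essential. Without it many coordinates would be shifted, and in a general Banach space this need not be a small displacement.

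\begin{proof}
After multiplying all the $e_n$ by a constant and dividing the $e_n^*$ by it, we may assume that $\|e_n\|\le\mu:=\delta/16$. Write $x_n=e_n^*(x)$. To change the $n$th coordinate of a point means to add a multiple of $e_n$ to it. Put
$$
c_n=1-2^{-n},\qquad\tau_n=2^{-n-2},\qquad A_n=\{x\in E:|x_m|\le c_n\text{ for all }m\ge n\}.
$$
The sets $A_n$ increase. Every point has a neighborhood on which $|x_m|<1/2$ for all large $m$, uniformly, so the interiors of the $A_n$ cover $E$.

Let $h^n_{\zeta,\theta}$ be given by Lemma \ref{plane} for $c=c_n$, $\tau=\tau_n$ and $c'=c_{n+1}$. Choose $C^\infty$ functions $\phi_n:\R\to[0,1]$ and $\chi_n:\R\to[-c_{n+1},c_{n+1}]$ such that $\phi_n(r)=1$ and $\chi_n(r)=r$ for $|r|\le c_n$, and $\phi_n(r)=0$ for $|r|\ge c_{n+1}$. Define
$$
\theta_n(x)=\prod_{m\ge n+2}\phi_n(x_m),\qquad\zeta_1=0,\qquad\zeta_{n+1}(x)=\chi_n\Big(\frac{\zeta_n(x)-x_n}{\tau_n}\Big).
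$$
The product is locally finite, so these functions are $C^\infty$. Also $|\zeta_n|\le c_n$, and $\zeta_n$ depends only on $x_1,\dots,x_{n-1}$.

Let $H_n(x)$ be obtained from $x$ by changing $(x_n,x_{n+1})$ to $h^n_{\zeta_n(x),\theta_n(x)}(x_n,x_{n+1})$. Neither $\zeta_n$ nor $\theta_n$ depends on these two coordinates. Hence $H_n$ is a $C^\infty$ diffeomorphism of $E$. It has the following properties.
\begin{itemize}
\item[(H1)] If $H_n(x)\ne x$, then all the coordinates of index at least $n$, both of $x$ and of $H_n(x)$, have modulus less than $c_{n+1}$.
\item[(H2)] If $x\in A_n$, then $H_n(x)_n=\zeta_n(x)-\tau_nx_{n+1}$ and $H_n(x)_{n+1}=x_n$.
\end{itemize}
Put $\Phi_1=I$ and $\Phi_{n+1}=H_n\circ\Phi_n$. By (H1), $\Phi_n$ is the identity off $A_n$, so $\Phi_n(A_n)=A_n$. Moreover, $\Phi_n$ changes only the first $n$ coordinates.

\begin{claim}\label{small}
We have $\|\Phi_n(x)-x\|\le7\mu$ for all $n$ and $x$.
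\end{claim}

\begin{proof}[Proof of the claim]
Let $b\ge1$ be the least integer with $x\in A_{b+1}$, and write $w^m=\Phi_m(x)$. The mappings $H_1,\dots,H_{b-1}$ fix $x$, so we may assume that $n\ge b+1$.

For $m\ge b+1$ we have $w^m\in A_m$ and $(w^m)_{m+1}=x_{m+1}$. Thus (H2) gives
\begin{equation}\label{record}
(w^{m+1})_m=\zeta_m(w^m)-\tau_mx_{m+1}.
\end{equation}
Since $\zeta_m(w^{m+1})=\zeta_m(w^m)$ and $|x_{m+1}|\le c_m$, it follows that
$$
\zeta_{m+1}(w^{m+1})=\chi_m(x_{m+1})=x_{m+1}\qquad(m\ge b+1).
$$
The $m$th coordinate is not changed after $H_m$ has been applied. Substituting the last identity into \eqref{record}, we obtain
$$
(w^n)_m=x_m-\tau_mx_{m+1}\qquad(b+2\le m\le n-1).
$$
The only other coordinates which can have changed are those of indices $b$, $b+1$ and $n$. By (H1), each of them has changed by less than $2$. Therefore $\|w^n-x\|\le(6+\sum_m\tau_m)\mu\le7\mu$.
\end{proof}

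For $x\in A_n$ and $|r|\le c_n$, define
$$
\sigma_0(x)=\Phi_n(x)_n,\qquad X(x,r)=\Phi_n^{-1}\big(\Phi_n(x)+(r-\sigma_0(x))e_n\big)\in A_n.
$$
These definitions do not depend on $n$. Indeed, if $w$ and $w+te_n$ lie in $A_n$, then (H2) gives
$$
H_n(w)_{n+1}=w_n,\qquad H_n(w+te_n)=H_n(w)+te_{n+1},
$$
so the formulas for $n$ and $n+1$ agree. The interiors of the sets $A_n\times[-c_n,c_n]$ cover $E\times(-1,1)$. We therefore obtain $C^\infty$ mappings $\sigma_0:E\to(-1,1)$ and $X:E\times(-1,1)\to E$. They satisfy
$$
X(x,\sigma_0(x))=x,\qquad\sigma_0(X(x,r))=r,\qquad X(X(x,r),r')=X(x,r').
$$
By Claim \ref{small}, $\|X(x,r)-x\|\le7\mu+2\mu+7\mu=\delta$. Hence
$$
\sigma=\tanh^{-1}\circ\,\sigma_0,\qquad\alpha_u(x)=X\big(x,\tanh(\sigma(x)+u)\big)
$$
are as in Theorem \ref{C}. Property (1) is clear from the formula for $X$. If all the coordinates of $w$ vanish, then translation by $w$ preserves each $A_n$ and commutes with each $H_n$. This gives (2).
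\end{proof}

\section{Making a partition of unity constant in prescribed directions}

\subsection{Partitions of unity with nested indices}

The next lemma is a Lipschitz version of the classical barycentric refinement of a cover. Its purpose is to leave only finitely many earlier choices to be respected by each member of the cover, even if $E$ is not separable. We use the convention $\dist(x,\emptyset)=\infty$.

\begin{lemma}\label{cover}
Let $U$ be a nonempty open subset of a Banach space $E$, and let $\mathcal W$ be a cover of $U$ by open subsets of $U$. There are an indexed family $\{W_\gamma\}_{\gamma\in\Gamma}$ of members of $\mathcal W$, a collection $\cS$ of nonempty finite subsets of $\Gamma$, nonempty open sets $O_s$, and Lipschitz functions $\psi_s:E\to[0,1]$, $s\in\cS$, such that:
\begin{enumerate}
\item $\{O_s\}$ is locally finite in $U$, and $O_s\subset W_\gamma$ for every $\gamma\in s$;
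\item if $O_s\cap O_t\ne\emptyset$, then $s\subset t$ or $t\subset s$;
\item $\sum_s\psi_s=1$ on $U$, and $\dist(\supp\psi_s,E\setminus O_s)>0$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an open refinement $\{V_i\}$ of $\mathcal W$ which covers $U$ and is locally finite in $U$. Put $v_i=\min\{1,\dist(\cdot,E\setminus V_i)\}$ and $v=\sup_iv_i$. For $\gamma=(i,j)$, with $j\ge0$ an integer, choose $W_\gamma\in\mathcal W$ containing $V_i$, and set
$$
\varphi_\gamma=\max\big\{0,\ \min\{v_i,\ v-2^{-j-1},\ 2^{-j+1}-v\}\big\},\qquad m=\sup_\gamma\varphi_\gamma.
$$
These functions are $1$-Lipschitz, and the sets $\{\varphi_\gamma>0\}\subset W_\gamma$ are locally finite in $U$. Given $x\in U$, choose $i$ with $v_i(x)=v(x)$ and $j$ with $\frac34\,2^{-j}\le v(x)\le\frac32\,2^{-j}$. This shows that $m(x)\ge v(x)/3>0$. In particular, $m$ has a positive lower bound on each set $\{\varphi_\gamma>0\}$.

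For a nonempty finite set $s\subset\Gamma$, put
$$
u_s=\min_{\gamma\in s}\varphi_\gamma-\sup_{\gamma\notin s}\varphi_\gamma,\qquad O_s=\{u_s>0\},
$$
and let $\cS=\{s:O_s\neq\emptyset\}$. Each $u_s$ is $2$-Lipschitz. Fix $x\in U$, let $a_1>\dots>a_l$ be the distinct positive values among the $\varphi_\gamma(x)$, and put $a_{l+1}=0$. The sets $s$ with $x\in O_s$ are exactly
$$
s_i=\{\gamma:\varphi_\gamma(x)\ge a_i\},\qquad i=1,\dots,l,
$$
and $u_{s_i}(x)=a_i-a_{i+1}$. This proves (1) and (2), and shows that $\sum_iu_{s_i}(x)=m(x)$.

Let $\kappa_s=4^{-|s|}\inf_{O_s}m>0$. The $s_i$ have different cardinalities, so $\sum_i2\kappa_{s_i}\le\frac23m(x)$. Hence $u_{s_i}(x)>2\kappa_{s_i}$ for some $i$. Define the Lipschitz functions
$$
\xi_s=\min\big\{1,\max\{0,u_s/\kappa_s-1\}\big\},\qquad\psi_s=\xi_s\prod_{t\in\cS,\ t\subsetneq s}(1-\xi_t).
$$
Then $\sum_s\psi_s(x)=1-\prod_i(1-\xi_{s_i}(x))=1$. Finally, $u_s\ge\kappa_s$ on $\supp\psi_s$, so this set is at distance at least $\kappa_s/2$ from $E\setminus O_s$.
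\end{proof}

By (1) and (2), the indices $s$ with $x\in O_s$ form a finite chain, which we denote by $\cS(x)$. Distinct sets $O_s$ with the same value of $|s|$ are disjoint. In particular,
\begin{equation}\label{chain}
\sum_{s\in\cS(x)}2^{-|s|}\le1.
\end{equation}

\subsection{Recording the partition of unity along small orbits}

\begin{thm}\label{store}
Let $E$ be an infinite-dimensional Banach space with $C^k$ partitions of unity, and let $U$, $\cS$, $O_s$, $\psi_s$ be as in Lemma \ref{cover}. Let $\cS'\subset\cS$. For each $s\in\cS'$, let a number $\eta_s>0$ and a finite-dimensional subspace $Y_s\subset E$ be given. Then there are a $C^k$ diffeomorphism $G$ of $U$ onto an open subset of $U$, and $C^k$ functions $\lambda_s:U\to[0,\infty)$, $s\in\cS'$, such that for all $x\in U$ and $s\in\cS'$:
\begin{enumerate}
\item $\|G(x)-x\|\le\sum_{t\in\cS(x)\cap\cS'}\eta_t$, and $DG(x)-I$ has finite rank;
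\item $|\lambda_s(x)-\psi_s(x)|\le\eta_s$, and the support of $\lambda_s$ in $U$ is contained in $O_s$;
\item the functional $D\lambda_s(x)\circ DG(x)^{-1}$ vanishes on $Y_s$.
\end{enumerate}
\end{thm}

\begin{proof}
All indices in this proof belong to $\cS'$.

\medskip
\noindent\emph{Choice of the flows.}
Put $d_s=\min\{1,\dist(\cdot,E\setminus O_s)\}$. Choose $r_s\in(0,1]$ with $d_s\ge r_s$ on $\supp\psi_s$, and let $L_s\ge1$ be a Lipschitz constant for $\psi_s$. Set
$$
\omega_s=\tfrac1{10}\min\{r_s,\eta_s/L_s\},\qquad\delta_s=2^{-|s|}\min_{t\subset s}\omega_t>0.
$$
Fix a null system $(e_i,e_i^*)$, and split $\N$ into disjoint infinite sets $J_1,J_2,\dots$. Apply Lemma \ref{null} to $J_{|s|}$ and $Y_s$, and then apply Proposition \ref{flow} with $\delta=\delta_s$. We obtain a flow $\alpha^s$ and a function $\sigma_s$ such that:
\begin{itemize}
\item[(a)] $\alpha^s$ moves points by vectors of $\spn\{e_i:i\in J_{|s|}\}$ of norm at most $\delta_s$;
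\item[(b)] $\sigma_s$ is invariant under translation by $Y_s$ and by $\spn\{e_i:i\notin J_{|s|}\}$.
\end{itemize}
Since $\sigma_s$ has no critical points, $\Sigma_s=\sigma_s^{-1}(0)$ is a $C^\infty$ hypersurface. Put $\pi_s(x)=\alpha^s_{-\sigma_s(x)}(x)$. Then $(\pi_s,\sigma_s):E\to\Sigma_s\times\R$ is a $C^\infty$ diffeomorphism, with inverse $(q,u)\mapsto\alpha^s_u(q)$.

\medskip
\noindent\emph{The embedding.}
By smooth approximation, choose $C^k$ functions $p_s:E\to\R$ and $\beta_s:E\to[0,1]$ with
$$
|p_s-\psi_s|\le\eta_s/10,\qquad\beta_s=0\text{ on }\{d_s\le r_s/3\},\qquad\beta_s=1\text{ on }\{d_s\ge r_s/2\}.
$$
In the coordinates $(q,u)\in\Sigma_s\times\R$, define $G_s:E\to E$ by
\begin{equation}\label{Gs}
(q,u)\longmapsto\Big(q,\ (1-\beta_s(q))u+\beta_s(q)\big(p_s(q)+\tfrac{\eta_s}{20}\arctan u\big)\Big).
\end{equation}
The second component has positive derivative in $u$. Hence $G_s$ is an injective local $C^k$ diffeomorphism. It moves points along orbits of $\alpha^s$, so $DG_s-I$ has finite rank by Proposition \ref{flow}(1). If $G_s(z)\ne z$, then $d_s(\pi_s(z))>r_s/3$. Since $\delta_s\le r_s/20$, both $z$ and $G_s(z)$ then lie in $\{d_s>r_s/4\}\subset O_s$.

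For $n\in\N$, let $\widehat G_n:U\to U$ equal $G_s$ on each $O_s$ with $|s|=n$, and the identity elsewhere. These sets are disjoint and locally finite in $U$, so $\widehat G_n$ is an injective local $C^k$ diffeomorphism. Each point of $U$ has a neighborhood which is fixed pointwise by all but finitely many $\widehat G_n$. Therefore
$$
P_n=\widehat G_n\circ\widehat G_{n+1}\circ\widehat G_{n+2}\circ\cdots
$$
is well defined and is locally a finite composition. Note that the mappings with larger index act first. Any two points involve only finitely many factors, so $P_n$ is injective. We set $G=P_1$. This is a $C^k$ diffeomorphism onto an open subset of $U$, and $DG-I$ has finite rank.

\medskip
\noindent\emph{The main estimate.}
Fix $s$, and let $\phi$ be an $L$-Lipschitz function on $E$ which vanishes off $O_s$. We claim that
\begin{equation}\label{onestep}
|\phi(\widehat G_n(z))-\phi(z)|\le L2^{-n}\omega_s\qquad(z\in U,\ n>|s|).
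\end{equation}
Indeed, if $\widehat G_n(z)\ne z$, then both points lie in some $O_t$ with $|t|=n$. If $O_t\cap O_s=\emptyset$, the left side is zero. Otherwise $s\subset t$, and the distance between the two points is at most $\delta_t\le2^{-n}\omega_s$.

Put $q_s=\pi_s\circ P_{|s|+1}$. Sum \eqref{onestep} over $n>|s|$, and use that $\pi_s$ moves points by at most $\delta_s\le\omega_s/2$. This gives $|\phi\circ q_s-\phi|\le L\omega_s$ on $U$. In particular,
\begin{equation}\label{main}
|d_s\circ q_s-d_s|\le r_s/10,\qquad|\psi_s\circ q_s-\psi_s|\le\eta_s/10.
\end{equation}
In the computation of $G(x)$, the mapping $G_s$ can move the current point only if $d_s(q_s(x))>r_s/3$. By \eqref{main} this forces $x\in O_s$. Since $\delta_s\le\eta_s$, we have proved (1).

\medskip
\noindent\emph{The functions $\lambda_s$.}
Consider the sets
$$
C_s=\{x\in U:d_s(q_s(x))\ge r_s\},\qquad D_s=\{x\in U:d_s(q_s(x))>r_s/2\}.
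$$
The first is closed in $U$, the second is open, and $C_s\subset D_s\subset O_s$ by \eqref{main}. The function $\psi_s\circ q_s$ vanishes off $C_s$.

Let $x\in D_s$ and $z=P_{|s|+1}(x)$. Then $z\in O_s$ and $\beta_s(\pi_s(z))=1$. By \eqref{Gs},
$$
\sigma_s(P_{|s|}(x))=p_s(q_s(x))+\tfrac{\eta_s}{20}\arctan\sigma_s(z).
$$
By (a) and (b), the remaining mappings $\widehat G_n$, $n<|s|$, do not change the value of $\sigma_s$. Consequently,
\begin{equation}\label{read}
|\sigma_s(G(x))-\psi_s(q_s(x))|\le\eta_s/5\qquad(x\in D_s).
\end{equation}

Choose a $C^\infty$ function $\Lambda_s:\R\to[0,\infty)$ which vanishes on $(-\infty,\eta_s/5]$ and satisfies $|\Lambda_s(u)-\max\{u,0\}|\le\eta_s/2$ for all $u$. Define
$$
\lambda_s=\Lambda_s\circ\sigma_s\circ G\ \text{ on }D_s,\qquad\lambda_s=0\ \text{ on }U\setminus D_s.
$$
By \eqref{read}, $\lambda_s$ vanishes off $C_s$. Thus it is $C^k$ on $U$, and its support in $U$ lies in $O_s$. By \eqref{main} and \eqref{read},
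$$
|\lambda_s-\psi_s|\le\eta_s/2+\eta_s/5+\eta_s/10<\eta_s,
$$
which proves (2). Finally, $D\lambda_s(x)\circ DG(x)^{-1}$ equals $D(\Lambda_s\circ\sigma_s)(G(x))$ for $x\in D_s$, and it is zero for $x\notin C_s$. So (3) follows from (b).
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $U\neq\emptyset$. Cover $U$ by open sets $W\subset U$ for which there are $y_W\in E$ and $\varepsilon_W>0$ with
$$
\|f(x)-x-y_W\|\le\varepsilon_W/2\quad\text{and}\quad\varepsilon_W\le\varepsilon(x)\qquad(x\in W).
$$
Apply Lemma \ref{cover}. For each $s\in\cS$, choose a member $W$ of the cover containing $O_s$, and put $y_s=y_W$ and $\varepsilon_s=\varepsilon_W$. Now apply Theorem \ref{store} with
$$
\cS'=\cS,\qquad Y_s=\spn\{y_t:t\in\cS,\ t\subset s\},\qquad\eta_s=\frac{2^{-|s|-1}\varepsilon_s}{1+\|y_s\|}.
$$
Define
$$
g(x)=G(x)+\sum_{s\in\cS}\lambda_s(x)y_s.
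$$
The sum is locally finite, so $g$ is $C^k$. By \eqref{chain},
\begin{align*}
\|g(x)-f(x)\|&\le\|G(x)-x\|+\sum_{s\in\cS(x)}|\lambda_s(x)-\psi_s(x)|\,\|y_s\|+\sum_{s\in\cS(x)}\psi_s(x)\|x+y_s-f(x)\|\\
&\le\sum_{s\in\cS(x)}\eta_s(1+\|y_s\|)+\frac{\varepsilon(x)}2\le\varepsilon(x).
\end{align*}

Fix $x\in U$ and write $\cS(x)=\{s_1\subsetneq\dots\subsetneq s_l\}$. All the other functions $\lambda_s$ vanish near $x$. Therefore
$$
Dg(x)=(I+K)DG(x),\qquad K=\sum_{j=1}^l\ell_j(\cdot)\,y_{s_j},\qquad\ell_j=D\lambda_{s_j}(x)\circ DG(x)^{-1}.
$$
By Theorem \ref{store}(3), $\ell_j(y_{s_i})=0$ whenever $i\le j$. Hence $Ky_{s_i}\in\spn\{y_{s_j}:j<i\}$, and so $K^{l+1}=0$. It follows that $Dg(x)$ is invertible and that $Dg(x)-I$ has finite rank. By the inverse function theorem, $g$ is a local $C^k$ diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (2). Let $T:E\to F$ be a bounded linear surjection, and let $f$ and $\varepsilon$ be defined on an open set $U\subset E$. By the Bartle--Graves theorem \cite{BG}, $T$ has a continuous right inverse $B:F\to E$. Theorem \ref{B} gives a local $C^k$ diffeomorphism $h:U\to E$ with $\|h(x)-B(f(x))\|\le\varepsilon(x)/\|T\|$. Then $g=T\circ h$ satisfies $\|g(x)-f(x)\|\le\varepsilon(x)$, and $Dg(x)=T\circ Dh(x)$ is surjective.

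Conversely, assume (1). The derivative of any approximation maps $E$ onto $F$, so $F$ is isomorphic to a quotient of $E$. Choose $y\in F$ and $y^*\in F^*$ with $y^*(y)=\|y^*\|=1$. Given a continuous $\phi:E\to\R$, approximate $x\mapsto\phi(x)y$ as in (1) and compose with $y^*$. This shows that $\phi$ is a uniform limit of $C^k$ functions without critical points. In particular, $E$ has $C^k$ partitions of unity. Finally, $E$ cannot be finite-dimensional, since in that case a continuous function at bounded distance from $\phi=\|\cdot\|$ would attain its minimum.
\end{proof}

\section{Proof of Theorem \ref{D}}

We begin with the local statement.

\begin{proposition}\label{local}
Theorem \ref{D} holds when $M=U$ is an open subset of the model space $E$ and $N=\R^d$ with the Euclidean metric. Moreover, $g$ can be chosen to agree with $f$ on a neighborhood of $A$.
\end{proposition}

\begin{proof}
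Let $\mathcal E$ be the open set of surjections in $L(E,\R^d)$, that is, of linearly independent $d$-tuples in $E^*$. Its homotopy groups are trivial. Indeed, by compactness, any mapping of a sphere into $\mathcal E$ is homotopic to one whose tuples lie in a fixed finite-dimensional subspace $Z\subset E^*$. The straight-line homotopy to a fixed tuple which is independent modulo $Z$ then stays in $\mathcal E$. An open subset of a Banach space with trivial homotopy groups is a contractible absolute neighborhood retract, and hence an absolute extensor for metric spaces; see \cite{Pa}.

We can therefore find an open set $\Omega\supset A$ on which $f$ is $C^k$, and a continuous $\Theta:U\to\mathcal E$ with $\Theta=Df$ on $\Omega$. Let $A'\subset\Omega$ be a neighborhood of $A$ which is closed in $U$.

For each $z\in U$, choose a linear mapping $R_z:\R^d\to E$ with $\Theta(z)R_z=I$. Choose $r_z\in(0,1]$ so small that the open ball $B_z=B(z,2r_z)$ lies in $U$, is either contained in $\Omega$ or disjoint from $A'$, and satisfies
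\begin{equation}\label{balls}
\|\Theta(x)R_z-I\|\le\tfrac12,\qquad|f(x')-f(x)|+4r_z\|\Theta(x')\|\le\varepsilon(x)\qquad(x,x'\in B_z).
\end{equation}
Apply Lemma \ref{cover} to the balls $B(z,r_z)$. Write $r_\gamma$, $R_\gamma$, $B_\gamma$ for the objects attached to $W_\gamma$. Then apply Theorem \ref{store} with
$$
\cS'=\{s\in\cS:O_s\cap A'=\emptyset\},\qquad Y_s=\sum_{\gamma\in s}R_\gamma(\R^d),\qquad\eta_s=2^{-|s|-1}\min_{\gamma\in s}r_\gamma.
$$
Let $\chi:\R\to[0,1]$ be a $C^\infty$ function which equals $0$ on $(-\infty,1/8]$ and $1$ on $[1/4,\infty)$. Put
$$
\lambda=\sum_{s\in\cS'}\lambda_s,\qquad\mu_0=1-\chi(\lambda),\qquad\mu_s=\chi(\lambda)\lambda_s/\lambda\quad(s\in\cS'),
$$
with $\mu_s=0$ where $\lambda=0$. These functions form a $C^k$ partition of unity on $U$. Choose points $x_s\in O_s$ and define
$$
g(x)=\mu_0(x)f(G(x))+\sum_{s\in\cS'}\mu_s(x)\big[f(x_s)+\Theta(x_s)(G(x)-x_s)\big].
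$$
On $A'$ we have $G(x)=x$ and $\lambda(x)=0$, so $g=f$ there.

Fix $x\in U$, and let $\gamma$ belong to the smallest member of $\cS(x)$. Then $\gamma\in s$ for all $s\in\cS(x)$. Hence $x$ and the points $x_s$, $s\in\cS(x)$, lie in $W_\gamma$. By \eqref{chain},
$$
\sum_{s\in\cS(x)\cap\cS'}\eta_s\le r_\gamma/2\le1/2,
$$
so $G(x)\in B_\gamma$. Now \eqref{balls} gives $|g(x)-f(x)|\le\varepsilon(x)$.

If $\cS(x)\subset\cS'$, then $\lambda(x)\ge1/2$, so $\mu_0=0$ near $x$. Otherwise $B_\gamma$ meets $A'$, so $B_\gamma\subset\Omega$. In that case $f$ is $C^k$ near $G(x)$, with derivative $\Theta$. In both cases $g$ is $C^k$ near $x$.

By Theorem \ref{store}(2) and (3), every $D\lambda_s(x)$ vanishes on the range of $DG(x)^{-1}R_\gamma$. The same is then true of $D\mu_0(x)$ and of every $D\mu_s(x)$. Therefore
$$
Dg(x)DG(x)^{-1}R_\gamma=\mu_0(x)\Theta(G(x))R_\gamma+\sum_{s\in\cS(x)\cap\cS'}\mu_s(x)\Theta(x_s)R_\gamma.
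$$
By \eqref{balls}, this operator on $\R^d$ is within distance $1/2$ of the identity. So $Dg(x)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose a locally finite open cover $\{U_{n,j}:n\in\N,\ j\in\Gamma_n\}$ of $M$ with the following properties. For fixed $n$ the sets $U_{n,j}$ are disjoint. Each $U_{n,j}$ lies in a chart domain of $M$, and $f(U_{n,j})$ lies in a compact subset of a chart domain $N_{n,j}\subset N$ diffeomorphic to $\R^d$. To obtain such a cover, form the sets $O_s$ as in the proof of Lemma \ref{cover}, starting from a sufficiently fine locally finite continuous partition of unity, and take $n=|s|$.

By local finiteness we may decrease $\varepsilon$ so that the closed ball of center $f(x)$ and radius $\varepsilon(x)$ lies in $N_{n,j}$ whenever $x\in U_{n,j}$. Choose closed sets $B_{n,j}\subset U_{n,j}$ which cover $M$. Put $A_0=A$ and $A_n=A_{n-1}\cup\bigcup_jB_{n,j}$. These sets are closed.

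Starting with $f_0=f$, we construct continuous mappings $f_n:M\to N$ such that:
\begin{itemize}
\item $f_n$ is $C^k$ and has no critical points near $A_n$;
\item $f_n=f_{n-1}$ near $A_{n-1}$ and outside $\bigcup_jU_{n,j}$;
\item $\rho(f_n(x),f_{n-1}(x))\le2^{-n}\varepsilon(x)$ for all $x\in M$.
\end{itemize}
Suppose that $f_{n-1}$ is given. It maps $U_{n,j}$ into $N_{n,j}$, which we identify with $\R^d$. Choose a continuous $\varepsilon':U_{n,j}\to(0,\infty)$ such that $|v-f_{n-1}(x)|\le\varepsilon'(x)$ implies $\rho(v,f_{n-1}(x))\le2^{-n}\varepsilon(x)$. Apply Proposition \ref{local} on $U_{n,j}$ to $f_{n-1}$, $\varepsilon'$ and $A_{n-1}\cap U_{n,j}$, and call the result $g_{n,j}$. Let $\beta_{n,j}:M\to[0,1]$ be continuous, equal to $1$ near $B_{n,j}$, and supported in $U_{n,j}$. Set
$$
f_n=f_{n-1}+\beta_{n,j}(g_{n,j}-f_{n-1})\quad\text{on }U_{n,j},
$$
and $f_n=f_{n-1}$ elsewhere. This mapping has the three required properties.

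Since the cover is locally finite, the sequence $(f_n)$ is eventually constant on a neighborhood of each point. Its limit $g$ is as required.
\end{proof}

\section{Consequences, examples, and remarks}

For separable spaces, the facts recalled after Theorem \ref{B} give a simple form of Theorem \ref{A}.

\begin{corollary}
Let $E$ be a separable infinite-dimensional Banach space and let $F$ be a nonzero quotient of $E$. Statement $(1)$ of Theorem \ref{A} holds if and only if $E$ has a $C^k$ bump function. For $k=1$, it holds if and only if $E^*$ is separable.
\end{corollary}

For instance, with $k=1$ we may take $E=F$ to be the James space or a separable reflexive hereditarily indecomposable space. None of these is isomorphic to its square.

The next result strengthens \cite[Theorem 1.5]{ADG}.

\begin{corollary}
Let $f:M\to N$ be a continuous mapping between separable metrizable infinite-dimensional $C^\infty$ Hilbert manifolds, and let $\mathcal U$ be an open cover of $N$. There is a local $C^\infty$ diffeomorphism $g:M\to N$ such that, for each $x$, some member of $\mathcal U$ contains both $f(x)$ and $g(x)$.
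\end{corollary}

\begin{proof}
By \cite{EE} we may assume that $M$ and $N$ are open subsets of $\ell_2$. Choose a continuous $\varepsilon>0$ such that each closed ball of center $f(x)$ and radius $\varepsilon(x)$ lies in a member of $\mathcal U$. Then apply Theorem \ref{B}.
\end{proof}

\begin{remark}\label{error}
Example 5.10 in the November 2018 version of \cite{ADG} asserts that the mapping $(x_n)\mapsto(|x_n|)$ of $\ell_2$ cannot be uniformly approximated by smooth mappings $g$ with invertible derivatives. The argument correctly observes that the functional $e_1^*\circ Dg(x)$ is nonzero. It then uses that $e_1^*(Dg(x)e_1)\ne0$, which does not follow: consider the isomorphism which interchanges $e_1$ and $e_2$. By Theorem \ref{B} the assertion is false. The theorems of \cite{ADG} do not depend on that example.
\end{remark}

\begin{example}
In Theorem \ref{B} one cannot ask $g$ to be injective. Let $E$ be separable and let $\|e\|=1$. Choose $f$ and $\varepsilon$ so that the sequence $(f(ne))_{n\in\N}$ is dense in $E$ and $\varepsilon(ne)=1/n$. If $g$ is an $\varepsilon$-approximation of $f$, then $(g(ne))$ is also dense. If $g$ is open, then $g(B(0,1/2))$ contains some $g(ne)$, so $g$ is not injective.
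\end{example}

\begin{example}
Theorem \ref{D} fails for infinite-dimensional targets. Let $f:\ell_2\to\ell_2$ be continuous, equal to the identity near a closed ball, and equal to the backward shift near a second, disjoint, closed ball. If $g$ is $C^1$ and has no critical points, then the semi-Fredholm index $\dim\ker Dg(x)$ is locally constant, and hence constant. So $g$ cannot agree with $f$ on both balls.
\end{example}

\begin{remark}
In a recent preprint, Wang \cite[Corollary 1.4]{Wang} shows that $C^1$ mappings on open subsets of any Hilbert space can be finely approximated, together with their derivatives, by real-analytic mappings. He also applies this to approximation with surjective derivatives. Apply his result to the mapping $g$ of Theorem \ref{B}, with error less than $\min\{\varepsilon(x),\|Dg(x)^{-1}\|^{-1}\}$. It follows that every continuous self-mapping of an infinite-dimensional Hilbert space can be finely approximated by real-analytic local diffeomorphisms.
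\end{remark}

\end{document}
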